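\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\A}{\mathrm{A}}\newcommand{\Sy}{\mathrm{S}}\newcommand{\D}{\mathrm{D}}
\newcommand{\G}{\mathrm{G}}\newcommand{\M}{\mathrm{M}}\newcommand{\Suz}{\mathrm{Suz}}
\newcommand{\SL}{\mathrm{SL}}\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SU}{\mathrm{SU}}\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}}\newcommand{\PSp}{\mathrm{PSp}}\newcommand{\POm}{\mathrm{P\Omega}}
\newcommand{\GaL}{\mathrm{\Gamma L}}\newcommand{\GaU}{\mathrm{\Gamma U}}
\newcommand{\PGaL}{\mathrm{P\Gamma L}}
\newcommand{\Aut}{\mathrm{Aut}}\newcommand{\Out}{\mathrm{Out}}\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bbF}{\mathbb{F}}\newcommand{\sfM}{\mathsf{M}}\newcommand{\ov}{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
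\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\numberwithin{table}{section}

\begin{document}

\title[Exact factorizations]{The Exact Factorizations of Almost Quasisimple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the classification of exact factorizations from almost simple groups to almost quasisimple groups, with no assumption on the factors. An exact factorization remains exact modulo the centre of the quasisimple normal subgroup, apart from exceptions of three kinds: an infinite family of semilinear groups related to Dickson near-fields, and factorizations of $2^2.\PSU_6(2).\Sy_3$ and $3.\Suz.2$. We then list the exact factorizations of quasisimple groups with nonsolvable factors.
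\end{abstract}

\maketitle

\section{Introduction}

A factorization $G=HK$ of a finite group into two subgroups is \emph{exact} if $H\cap K=1$. The group $G$ is \emph{almost quasisimple} if its generalized Fitting subgroup $L$ is quasisimple. For such a group we always write $Z$ for the centre of $L$, use a bar for images modulo $Z$, and put $S=\ov L$. Thus $Z=\mathbf{C}_G(L)$, and $\ov G$ is almost simple with socle $S$. This paper concerns the following problem.

\begin{problem}\label{Prb}
Classify the exact factorizations of almost quasisimple groups.
\end{problem}

The case $Z=1$ is solved. After work of Wiegold and Williamson~\cite{WW} and of Liebeck, Praeger and Saxl~\cite{LPS10}, the exact factorizations with nonsolvable factors were determined by Li, Wang and Xia~\cite[Theorem~1.2]{LWX}. Those with a solvable factor were determined in~\cite{LX,BL,F}, and the combined list is~\cite[Theorem~1.2]{F}. Guralnick, Li, Wang and Xia~\cite{GLWX} have since completed the classification of all factorizations of almost simple groups.

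When $Z\neq1$, exactness depends on how the two factors lift, and it need not pass to $\ov G$. Indeed, if $G=HK$ is exact and $Z_0=(H\cap Z)(K\cap Z)$, then
\begin{equation}\label{EqD}
|\ov H\cap\ov K|=|Z:Z_0|.
\end{equation}
Call an exact factorization \emph{reduced} if $HL=KL=G$ and $H\cap Z=K\cap Z=1$. In general, with $G^*=HL\cap KL$, the images of $H\cap G^*$ and $K\cap G^*$ form a reduced factorization of $G^*/Z_0$ (Lemma~\ref{LemRed}). We call it the \emph{reduction} of $G=HK$. In our main result, $a_r$ denotes the $r$-part of an integer $a$.

\begin{theorem}\label{ThmMain}
Let $G=HK$ be an exact factorization of an almost quasisimple group, and let $m=|\ov H\cap\ov K|$. Then either $Z=(H\cap Z)\times(K\cap Z)$ and $\ov G=\ov H\,\ov K$ is exact, or the reduction $G_1=H_1K_1$ is one of the following, up to interchanging the factors.
\begin{enumerate}[{\rm(a)}]
\item $S=\PSL_n(q)$, where $m>1$ and
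\begin{equation}\label{EqCond}
q=q_1^m,\qquad (q_1-1)_r>2\ \text{ and }\ (q-1)_r\mid n\ \text{ for each prime }r\mid m.
\end{equation}
For some $C\leqslant\bbF_q^*$ we have $G_1\leqslant\GaL_n(q)/C$, the group $H_1\leqslant\GaL_1(q^n)/C$ is regular on $\bbF_{q^n}^*/C$, and $K_1$ is a point stabilizer in this action.
\item $G_1=2^2.\PSU_6(2).\Sy_3$, $H_1=2^6{:}(7\times\Sy_3)$, $K_1=(\SU_5(2)\times3){:}2$ and $m=4$.
\item $G_1=3.\Suz.2$, $H_1=3^5{:}22$, $K_1=\G_2(4){:}2$ and $m=3$.
\end{enumerate}
Conversely, {\rm(a)} occurs for every $(n,q,m)$ with $m>1$ satisfying~\eqref{EqCond}, and {\rm(b)} and {\rm(c)} occur.
\end{theorem}

The smallest instance of~(a) has $(n,q,m)=(8,25,2)$. Modulo the centre, the exceptions become factorizations of known types~\cite{Giu,LX}. What is new is that they have exact lifts, and that no other inexact factorization does. Part~(c) shows, for instance, that Soicher's distance-transitive graph on $5346$ vertices~\cite{Soi} is a Cayley graph.

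In each exception $H_1$ is solvable and $G_1$ is not quasisimple. This gives the next result. For $Z=1$, its last assertion is~\cite[Theorem~1.2]{LWX}.

\begin{corollary}\label{Cor}
Let $H$ and $K$ be subgroups of an almost quasisimple group $G$. Suppose that $G$ is quasisimple, or that $H$ and $K$ are nonsolvable. Then $G=HK$ is an exact factorization if and only if $Z=(H\cap Z)\times(K\cap Z)$ and $\ov G=\ov H\,\ov K$ is an exact factorization. For nonsolvable factors, the second condition says that $(\ov G,\ov H,\ov K)$ lies in the table of~\cite[Theorem~1.2]{LWX}.
\end{corollary}

After Theorem~\ref{ThmMain}, what remains of Problem~\ref{Prb} is to check, for the known exact factorizations of $\ov G$, over which parts of $Z$ the factors split. We do not tabulate this in every case, but we do so for quasisimple groups and nonsolvable factors.

\begin{theorem}\label{ThmQS}
Let $G$ be quasisimple but not simple, and let $G=HK$ be an exact factorization with nonsolvable factors. Then, up to interchanging $H$ and $K$, the triple $(G,H,K)$ lies in Table~$\ref{Tab}$. Every row of the table occurs.
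\end{theorem}

\begin{table}[htbp]
\caption{Exact factorizations of proper covers with nonsolvable factors}\label{Tab}
{\small
\begin{tabular}{|l|l|l|l|l|}
\hline
Row & $G$ & $H$ & $K$ & Remarks\\ \hline
1 & $2.\A_n$ & order $n$ & $2.\A_{n-1}$ & $\ov H$ regular, $8\mid n$\\
2 & $2.\A_{q+1}$ & $\PSL_2(q).(2,q-1)$ & $2.\A_{q-2}$ & $\ov H$ sharply $3$-transitive\\
3 & $2.\A_{q+1}$ & $\PSL_2(q)$ & $2.\A_{q-2}.2$ & $q\equiv7\pmod 8$\\
4 & $2.\A_9$ & $\PSL_2(8)$ & $2.(\A_5\times3).2$ & \\
5 & $2.\A_9$ & $\PGaL_2(8)$ & $2.\Sy_5$ & \\
6 & $2.\A_{11}$ & $\M_{11}$ & $2.\A_7$ & \\
7 & $2.\A_{33}$ & $\PGaL_2(32)$ & $2.(\A_{29}\times3).2$ & \\
8 & $2.\A_{p^2}$ & $p^2{:}(\SL_2(5)\times c)$ & $2.\A_{p^2-2}$ & $\ov H$ sharply $2$-transitive\\ \hline
9 & $2.\Sp_6(2)$ & $2.\Sy_5$ & $\G_2(2)$ & \\
10 & $2.\Sp_6(2)$ & $2.(\Sy_5\times2)$ & $\SU_3(3)$ & \\
11 & $2.\Sp_6(2)$ & $2.(2^4{:}\A_5)$ & $\PGaL_2(8)$ & \\ \hline
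12 & $2.\Omega_8^+(2)$ & $2.X$ & $Y$ & \\
13 & $2.\Omega_8^+(2)$ & $X$ & $2.Y$ & \\
14 & $2^2.\Omega_8^+(2)$ & $2.X$ & $2.Y$ & \\ \hline
\end{tabular}

\smallskip
In row~8, $(p,c)=(11,1)$, $(29,7)$ or $(59,29)$. In rows~12--14, $(X,Y)=(\Sy_5,\Sp_6(2))$ or $(2^4{:}\A_5,\A_9)$.}
\end{table}

Section~\ref{SecPre} contains the reduction and the results that we quote. In Section~\ref{SecRed} we determine the reduced factorizations with $Z\neq1$. In Section~\ref{SecEx} we construct the exceptions and prove Theorem~\ref{ThmMain}. Theorem~\ref{ThmQS} is proved in Section~\ref{SecQS}.

\section{Preliminaries}\label{SecPre}

We write $\sfM(S)$ for the Schur multiplier of $S$. The multipliers, and the action of $\Out(S)$ on them, are taken from~\cite[Chapter~6]{GLS}. Maximal subgroups, conjugacy classes and characters of individual groups are taken from~\cite{Atlas}. A subgroup of $\ov G$ \emph{splits} if its preimage splits over $Z$. For a factorization $G=HK$ we put
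\[
X=\ov H\cap S=\ov{H\cap L},\qquad Y=\ov K\cap S=\ov{K\cap L},\qquad D=\ov H\cap\ov K.
\]
Equation~\eqref{EqD} follows from $|\ov G||D|=|\ov H||\ov K|$. The passage to $G^*$ in the next lemma comes from~\cite[Lemma~2]{LPS96}.

\begin{lemma}\label{LemRed}
The reduction of an exact factorization is well defined. It is a reduced factorization of an almost quasisimple group with quasisimple normal subgroup $L/Z_0$.
\end{lemma}

\begin{proof}
Put $H^*=H\cap G^*$ and $K^*=K\cap G^*$. If $hk\in G^*$ with $h\in H$ and $k\in K$, then $h\in KL$ and $k\in HL$. So $G^*=H^*K^*$, and $H^*L=K^*L=G^*$ by the modular law. It follows that $H\cap Z$ and $K\cap Z$ are normal in $G^*$. The images of $H^*$ and $K^*$ modulo $Z_0$ meet $Z/Z_0$ trivially, and the product of their orders is $|G^*/Z_0|$.
\end{proof}

\begin{lemma}\label{LemBasic}
Let $G=HK$ be reduced, with $Z\neq1$, and let $r$ be a prime.
\begin{enumerate}[{\rm(a)}]
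\item $\ov H$ and $\ov K$ lie in core-free maximal subgroups $A$ and $B$ of $\ov G$, respectively. Moreover, $|D|=|Z|$ and
\begin{equation}\label{EqOrd}
|H|=|X||G/L|=|Z||S:Y|.
\end{equation}
\item No nonidentity element of $H$ is conjugate into $K$. If $r\nmid|Z|$, then no element of order $r$ in $X$ is conjugate into $Y$.
\item $X$ and $Y$ split. If $r\mid|Z|$, then neither contains a Sylow $r$-subgroup of $S$.
\item If $r\mid|Z|$, then there are $h\in H$ and $z\in Z$, both of order $r$, such that $h$ is not conjugate to $hz$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\ov H\geqslant S$, then $H\geqslant L'=L$, which is impossible. The same holds for $K$, and~(a) follows from $HL=KL=G$. Part~(b) holds because $H$ is regular on the cosets of $K$. In~(c), the complements are $H\cap L$ and $K\cap L$. If a Sylow $r$-subgroup of $S$ were to split, then by Gasch\"utz's theorem the perfect group $L$ would split over the Sylow $r$-subgroup of $Z$.

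For~(d), take a Sylow $r$-subgroup $P$ of $G$ with $P=(P\cap H)(P\cap K)$, and take $z\in Z$ of order $r$ central in $P$. Then $k=hz$ for some $h\in P\cap H$ and $k\in K$. Now $h^r=k^r\in H\cap K=1$, and $h\neq1$ because $z\notin K$. Apply~(b).
\end{proof}

Since $|D|$ divides $|\sfM(S)|$, the factorization $\ov G=\ov H\,\ov K$ is \emph{near-exact} in the sense introduced in~\cite{LWX}. We use the following known result.

\begin{theorem}\label{ThmKnown}
Let $S$ be a classical simple group in characteristic $p$ with $\sfM(S)\neq1$ and $p\nmid|\sfM(S)|$. Suppose that $S$ is not isomorphic to $\Omega_{2k+1}(q)$ with $k\geqslant1$ and $q$ odd. Let $\ov G=\ov H\,\ov K$ have core-free factors, with $|D|$ dividing $|\sfM(S)|$. Then one factor is solvable, and, up to interchanging the factors, one of the following holds.
\begin{enumerate}[{\rm(i)}]
\item $S=\PSL_n(q)$ with $n\geqslant3$, $X$ normalizes a Singer cycle, and $Y\trianglerighteq q^{n-1}{:}\SL_{n-1}(q)$.
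\item $Y\trianglerighteq Y_0$, where $(S,Y_0)$ is one of
\[
(\PSL_4(q),\PSp_4(q)),\quad(\PSU_{2k}(q),\SU_{2k-1}(q)),\quad(\POm_{2k}^+(q),\Omega_{2k-1}(q)),
\]
and $|\ov H|$ is divisible by $q^3$, $q^{2k}$ or $q^k$, respectively.
\item $(S,X,Y)$ lies in the following table, which omits conditions on $X$ that we do not need.
\[
\begin{array}{|llll|}\hline
 & S & X\leqslant & Y\\ \hline
1&\PSL_4(3)&&\PSL_3(3),\ 3^3{:}\PSL_3(3)\\
2&\PSL_4(3)&&(4\times\PSL_2(9)){:}2\\
3&\PSp_6(3)&&\PSL_2(27){:}3\\
4&\PSU_3(5)&&\A_7\\
5&\POm_8^+(3)&&\Omega_8^+(2)\\
6&\POm_8^+(3)&3^6{:}2^4.(5{:}4)&\Omega_7(3)\\
7&\PSU_3(8)&19{:}3&Y\leqslant2^{3+6}{:}21\\ \hline
\end{array}
\]
\end{enumerate}
\end{theorem}

The solvability assertion comes from~\cite[Theorem~1.3]{LWX}, the list from~\cite[Theorem~1.1 and Proposition~4.1]{LX}, and the divisibility in~(ii) from~\cite[Theorem~1]{BL}.

\begin{remark}
We do not use~\cite[Theorem~1.3]{LWX} when $p$ divides $|\sfM(S)|$. In that case its list should also contain $\PSU_6(2)$, because the factors in $\PSU_6(2)=\G_2(2)\,\SU_5(2)$ meet in a group of order $18$. All these groups are treated directly below.
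\end{remark}

Finally, we recall two arithmetic facts. The map $x\mapsto ux+b$ on $\mathbb{Z}/N\mathbb{Z}$ is an $N$-cycle if and only if $(b,N)=1$, every prime divisor of $N$ divides $u-1$, and $4\mid u-1$ when $4\mid N$ (the Hull--Dobell criterion, see~\cite[\S3.2.1.2]{Knuth}). Also, if $(u-1)_r>2$, then $(u^j-1)_r=(u-1)_r\,j_r$ for all $j\geqslant1$.

\section{Reduced factorizations}\label{SecRed}

The following hypothesis is in force throughout this section.

\begin{hypothesis}
The factorization $G=HK$ is reduced, $Z\neq1$, and $A$ and $B$ are as in Lemma~\ref{LemBasic}(a).
\end{hypothesis}

\subsection{Alternating groups and orthogonal groups in odd dimension}

Here no list of factorizations is needed. For odd $q$, we regard $\PSL_2(q)$ as $\Omega_3(q)$ and $\PSp_4(q)$ as $\Omega_5(q)$.

\begin{proposition}\label{PropSpin}
$S$ is neither an alternating group nor $\Sp_6(2)$. If $S=\Omega_{2k+1}(q)$ with $k\geqslant1$ and $q$ odd, then $S=\Omega_7(3)$ and $|Z|=3$.
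\end{proposition}

\begin{proof}
Each of these groups has a unique double cover $2.S$, with centre $\langle z\rangle$ say. We show that for every involution $d\in\Aut(S)$ there is $x\in2.S$ with $x^d=xz$. By Lemma~\ref{LemBasic}(d), this implies that $|Z|$ is odd.

Let $S=\Omega_{2k+1}(q)$, so that $2.S$ is the spin group. By~\cite[Proposition~4.9.1]{GLS}, we may assume that $d$ is a standard field automorphism or lies in $\mathrm{SO}_{2k+1}(q)$. In the first case, the Lang--Steinberg theorem gives $x$ in the algebraic spin group with $x^d=xz$. Then $x^{d^2}=x$, so $x\in2.S$. In the second case, take a nonsingular vector $w$ fixed by $d$. The $(-1)$-eigenspace of $d$ has even dimension at least $2$, so it contains a vector $u$ with $Q(u)Q(w)=1$, where $Q$ is the quadratic form. The element $x=uw$ of the Clifford algebra is as required.

Let $S=\A_n$ with $n\geqslant7$; the groups $\A_5$ and $\A_6$ have just been treated. If $d=(12)$, take a lift of $(12)(34)$. If $d=(12)(34)\cdots$, take a lift of $(13)(24)$.

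Let $S=\Sp_6(2)=W(E_7)'$, with double cover in $\mathrm{Spin}_7(\mathbb{R})$. Then $d$ is a product of an even number of reflections in mutually orthogonal roots. If $s$ is one of these reflections, take a lift of $-s$.

Hence $|Z|=3$, and $S$ is $\A_6$, $\A_7$ or $\Omega_7(3)$. In the first two cases a Sylow $3$-subgroup of $G$ is extraspecial with centre $Z$, contrary to Lemma~\ref{LemBasic}(d).
\end{proof}

\subsection{Linear groups}

\begin{proposition}\label{PropSinger}
If case~{\rm(i)} of Theorem~$\ref{ThmKnown}$ holds, then $(G,H,K)$ is as in Theorem~$\ref{ThmMain}${\rm(a)}.
\end{proposition}

\begin{proof}
Put $F=\bbF_{q^n}$, $m=|Z|$ and $\mu=\{\lambda\in\bbF_q^*:\lambda^n=1\}$, and let $\rho$ be the set of prime divisors of $m$. After applying a graph automorphism, we may assume that $Y$ fixes a $1$-space $\langle v\rangle$. As $KL=G$, we have $\ov G\leqslant\PGaL_n(q)$. The group $K\cap L$ contains the stabilizer of $v$, which is perfect. So $K\cap L$ is the stabilizer of $vC$ for some $C\leqslant\bbF_q^*$, and $Z=\mu C/C$.

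Thus $G$ acts faithfully on the cosets of $K$, which we identify with $T=F^*/C$. The centralizer of $L$ in $\mathrm{Sym}(T)$ is $\bbF_q^*/C$, and $\GaL_n(q)/C$ induces every automorphism of $L$ induced by $G$. Hence $G\leqslant\GaL_n(q)/C$. Write $q=p^f$. For a primitive prime divisor of $p^{nf}-1$, the corresponding Sylow subgroup of $X$ is nontrivial and normal in $\ov H$. So we may assume that $H\leqslant\GaL_1(q^n)/C$. It remains to prove~\eqref{EqCond}.

Regard the cyclic group $T$ as a group of multiplications. Since $Z\leqslant T$ and $H\cap Z=1$, the group $H\cap T$ is a $\rho'$-group. So a Hall $\rho$-subgroup of $H$ embeds in $\Aut(F)$. It has order $N=|T|_\rho$, and has a generator
\[
g\colon x\mapsto ax^{q_0},\qquad\text{where }q_0^N=q^n.
\]
The element $g$ induces an $N$-cycle on $T/T_{\rho'}$.

Let $r\in\rho$. Then $|C|_r<|\mu|_r$, and in particular $4\mid N$ if $r=2$. By the Hull--Dobell criterion, $(q_0-1)_r>2$, and the order of $a$ is divisible by $(q^n-1)_r$. Therefore $(q^n-1)_r=(q_0-1)_rN_r$, that is, $|C|_r=(q_0-1)_r$. Put $\bbF_{q_1}=\bbF_q\cap\bbF_{q_0}$ and $q=q_1^t$. Then $t\mid N$, and
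\begin{equation}\label{EqT}
(q_1-1)_r=|C|_r>2,\qquad(q-1)_r=|C|_r\,t_r.
\end{equation}

The map $g^t$ is $\bbF_q$-linear, with determinant $\pm\mathrm{N}_{F/\bbF_q}(a)^{(q_0^t-1)/(q_0-1)}$. The order of this determinant has $r$-part $(q-1)_r/t_r>2$. So the preimage of $G$ in $\GaL_n(q)$ contains every matrix whose determinant has order $r$. If $(q-1)_r\nmid n$, then it contains a scalar $\lambda$ of $r$-power order with $\lambda^n\neq1$. This scalar does not lie in $\mu C$, contradicting $\mathbf{C}_G(L)=Z$. Hence $(q-1)_r\mid n$. Now $m_r=(q-1)_r/|C|_r=t_r$ for all $r\in\rho$. So $m=t$, and~\eqref{EqT} gives~\eqref{EqCond}.
\end{proof}

\begin{proposition}\label{PropL34}
$S\neq\PSL_3(4)$.
\end{proposition}

\begin{proof}
Suppose that $S=\PSL_3(4)$. All noncentral elements of order $3$ in $L$ are conjugate, so $3$ does not divide both $|X|$ and $|Y|$. We may assume that $7\mid|X|$. If $X=\PSL_2(7)$, then $G/L$ is a $2$-group and $3\mid|Y|$ by~\eqref{EqOrd}. So $X\leqslant7{:}3$, and $80\mid|Y|$.

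Hence $Y$ lies in a unique parabolic subgroup, which we may take to be a point stabilizer. Then $\ov G\leqslant\PGaL_3(4)$, and $|G/L|_2\leqslant2$. If $|Z|$ is even, then~\eqref{EqOrd} contradicts Lemma~\ref{LemBasic}(c). So $|D|=3$. Since $D$ normalizes a Singer cycle and fixes a point, it is conjugate to the group generated by the map $x\mapsto x^4$ on $\bbF_{64}$. This map lies in $S$, so $D\leqslant X\cap Y$, a contradiction.
\end{proof}

\subsection{Other classical groups with generic multiplier}

\begin{proposition}\label{PropGen}
Cases~{\rm(ii)} and~{\rm(iii)} of Theorem~$\ref{ThmKnown}$ do not occur.
\end{proposition}

\begin{proof}
In~(ii), $|S:Y_0|_p$ is $q^2$, $q^{2k-1}$ or $q^{k-1}$, respectively. So $p\mid|Z|$ by~\eqref{EqOrd}, which is impossible.

Consider the table in~(iii). In row~1, both $|X|$ and $|Y|$ are even by~\eqref{EqOrd}, while all noncentral involutions of $L=\SL_4(3)$ are conjugate. In rows~2 and~3, the preimage of $Y$ contains $\SL_2(9)$ or $\SL_2(27)$, so $Y$ does not split. In rows~4 and~5, $Y$ contains a Sylow $3$- or $2$-subgroup of $S$, contrary to Lemma~\ref{LemBasic}(c). In row~6, $G/L$ is a $2$-group, so $|X|_3=27$ and $5\mid|X|$. But an element of order $5$ acts on $3^6$ with irreducible summands of dimensions $4,1,1$, so it normalizes no subgroup of order $27$. In row~7, $|S|_3=81$ and $|\Out(S)|_3=9$, so~\eqref{EqOrd} gives $3\nmid|Z|$, whereas $|\sfM(S)|=3$.
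\end{proof}

\subsection{Unitary groups with exceptional multiplier}

\begin{proposition}\label{PropU43}
$S\neq\PSU_4(3)$.
\end{proposition}

\begin{proof}
Suppose that $S=\PSU_4(3)$. Then $|S|=2^7\cdot3^6\cdot5\cdot7$, $\sfM(S)=4\times3^2$, and $\Out(S)=\D_8$ acts faithfully on $3^2$. The faithful characters of the triple covers vanish on the class $3D$, which has Jordan type $(3,1)$. So the elements of order $3$ in $L$ lying over this class are all conjugate. By Lemma~\ref{LemBasic}(b),
\begin{equation}\label{Eq3D}
D\text{ contains no element of class }3D.
\end{equation}
We may assume that $7\mid|Y|$. By~\cite[Theorem~A]{LPS90}, $Y\neq\A_7$. So $Y\leqslant\PSL_2(7)$, $Y=\PSL_3(4)$ or $Y=\SU_3(3)$.

\textsc{Case 1.} Let $Y\leqslant\PSL_2(7)$. Then $5\cdot3^5|Z|_3$ divides $|X|$. Hence $Z$ is a $2$-group by Lemma~\ref{LemBasic}(c), and $X=3^4{:}\A_5$ or $3^4{:}\A_6$. Now~\eqref{EqOrd} forces $Y=\PSL_2(7)$, $X=3^4{:}\A_5$ and $\ov G=\Aut(S)$. However, the normalizer of $3^4{:}\A_6$ in $\Aut(S)$ interchanges the two classes of subgroups $3^4{:}\A_5$. This contradicts $HL=G$.

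\textsc{Case 2.} Let $Y=\PSL_3(4)$. Its subgroup $2^4{:}\SL_2(4)$ has no faithful representation of degree less than $15$ in odd characteristic. So $Y$ does not split in $2.S=\Omega_6^-(3)$, and $Z$ and $D$ are $3$-groups. All elements of order $3$ in $Y$ lie in $3D$, contradicting~\eqref{Eq3D}.

\textsc{Case 3.} Let $Y=\SU_3(3)$, so that $|H|=540|Z|$. Then $135\mid|X|$ and $|X|_2\leqslant16$. It follows that $3^4\leqslant X\leqslant3^4{:}\A_6$, and so $3\mid|Z|$. Every subgroup of order $9$ in $Y$ meets $3D$. So $|Z|_3=3$ by~\eqref{Eq3D}, and $X=3^4{:}5$ or $3^4{:}\D_{10}$. Moreover $G/L$ is elementary abelian, because the elements of order $4$ in $\Out(S)$ are irreducible on $3^2$.

Let $\Gamma=\mathrm{GU}_4(3).2$ be the group of semilinear isometries. As in the proof of Proposition~\ref{PropSinger}, the action on the cosets of $K\mathbf{O}_3(Z)$ embeds $G/\mathbf{O}_3(Z)$ in $\Gamma/C$, where $C$ is the scalar group of order $4/|Z|_2$. The preimage $R$ in $\Gamma$ of a Sylow $2$-subgroup of $H$ has order $16$. Let $U$ be the totally isotropic $2$-space fixed by $X$ in the natural module $V$. Then $R$ acts faithfully on $V/U\cong\bbF_{81}$ and normalizes a subgroup of order $5$ there, so $R\leqslant\GaL_1(81)$. Thus $|R\cap\bbF_{81}^*|\geqslant4$, and $R$ contains the scalars of order $4$.

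As $H\cap Z=1$, this means that $|Z|$ is odd. Since $S$ has one class of involutions, $|X|$ is odd too, and $R/C\cong G/L$ is elementary abelian. So $R$ induces no field automorphism of order $4$ on $\bbF_{81}$. It therefore acts by translations on the cyclic quotient of order $4$ of $\bbF_{81}^*$. This action is transitive, as $\ov H$ is transitive on the nonsingular $1$-spaces. That is impossible for an elementary abelian group.
\end{proof}

\begin{proposition}\label{PropU62}
If $S=\PSU_6(2)$, then $(G,H,K)$ is as in Theorem~$\ref{ThmMain}${\rm(b)}.
\end{proposition}

\begin{proof}
Here $\sfM(S)=2^2\times3$, and $\Out(S)=\Sy_3$ acts faithfully on $2^2$. By~\cite[Theorem~A]{LPS90}, we may assume that $B\cap S=\SU_5(2)$, and no almost simple group with socle $\SU_5(2)$ is a product of two core-free subgroups. Since $B=(A\cap B)\ov K$, it follows that $Y=\SU_5(2)$. Thus $|H|=672|Z|$. So $|X|$ is a multiple of $2^4\cdot7$ and a divisor of $2^7\cdot3^2\cdot7$.

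A Sylow $7$-subgroup of $S$ is self-centralizing, with normalizer $7{:}6$. An element of order $3$ in this normalizer lifts to an element of $\SU_6(2)$ having each cube root of unity twice as an eigenvalue. That element is conjugate to its scalar multiples, and is conjugate into $\SU_5(2)$. By Lemma~\ref{LemBasic}(b), no element of order $3$ in $X$ normalizes a subgroup of order $7$. By the Frattini argument, $7{:}3$ is not a section of $X$.

The only possible nonabelian composition factor of $X$ is therefore $\PSL_2(8)$. This would give $X\leqslant\PGaL_2(8)<\Sp_6(2)$ and $|X|_2=8$. So $X$ is solvable, and its Fitting subgroup is a $2$-group. By the Borel--Tits theorem $X\leqslant2^9{:}\PSL_3(4)$. Hence $X=E{:}7$, where $E\leqslant2^9$ has order a power of $8$.

Now~\eqref{EqOrd} reads $|E||G/L|=96|Z|$. So $3\mid|G/L|$ and $Z$ is a $2$-group, whence $Z=2^2$. It follows that $|E|=64$ and $G/L=\Sy_3$. Finally, $\ov H/E$ has order $42$, lies in the Singer normalizer $\Sy_3\times7{:}3$ of $\PGaL_3(4)$, and maps onto $\Sy_3$. So $\ov H=2^6{:}(7\times\Sy_3)$.
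\end{proof}

\subsection{Orthogonal groups with exceptional multiplier}

\begin{proposition}\label{PropO73}
$S\neq\Omega_7(3)$.
\end{proposition}

\begin{proof}
Suppose that $S=\Omega_7(3)$, of order $2^9\cdot3^9\cdot5\cdot7\cdot13$. By Proposition~\ref{PropSpin}, $|Z|=3$. So $|X|_3|Y|_3=3^{10}$ and $|X|_2|Y|_2\leqslant2^9$, and $9\mid|X|$ by Lemma~\ref{LemBasic}(c). We may assume that $13\mid|X|$. Then $X$ lies in $\G_2(3)$, $\PSL_4(3){:}2$ or $U{:}\PSL_3(3)$, where $U=3^{3+3}$.

The group $L$ has a faithful character of degree $27$, with value $1$ on elements of order $13$. The irreducible characters of $\G_2(3)$ of degree at most $27$ have degrees $1$ and $14$, and both take the value $1$ on these elements. So $\G_2(3)$ does not split. Nor does $U{:}13$, whose faithful characters have degree at least $3\cdot13$.

It follows that $|X|_3\leqslant3^6$ and $7\nmid|X|$. Hence $3^4\cdot7$ divides $|Y|$, and so $Y$ has a normal subgroup $\Omega_6^-(3)$, $\Sp_6(2)$ or $\A_9$. Then $|X|_2\leqslant8$. Thus $X$ does not involve $\PSL_3(3)$, and $X\leqslant\mathbf{Z}(U){:}(13{:}3)$. This forces $Y\trianglerighteq\Omega_6^-(3)$, so $\ov H$ is transitive on the nonsingular $1$-spaces of minus type. But $\ov H$ stabilizes the fixed $1$-space of a Sylow $13$-subgroup of $X$, and this $1$-space is perpendicular to some but not all of them.
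\end{proof}

For $S=\Omega_8^+(2)$ we use the Weyl group of type $E_8$, acting on $\mathbb{R}^8$. Here $\sfM(S)=2^2$, and triality permutes the three double covers, each of which is isomorphic to $W(E_8)'$. It also permutes the three classes of subgroups $\Sp_6(2)$ and the three classes of subgroups $\A_9$, among which are the images of $W(E_7)'$ and $W(A_8)'$.

Triality fixes the class $3E$ of elements of type $2A_2$, and the class $2A$ of the central involution of $W(D_4)$. It takes the classes of types $A_2$, $A_4$ and $2A_1$ to classes that lift to elements of orders $3$, $5$ and $4$ without nonzero fixed vectors. In particular, each subgroup $\Sp_6(2)$ or $\A_9$ of $S$ splits in exactly one double cover.

\begin{lemma}\label{LemE8}
Let $J\leqslant W(E_8)'$ with $-1\notin J$.
\begin{enumerate}[{\rm(a)}]
\item If $|J|$ is even, then some nonidentity element of $J$ is conjugate into $W(E_7)'$.
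\item If $|J|=960$ or $1920$, then some nonidentity element of $J$ is conjugate into $W(A_8)'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $t\in J$ is an involution, then $-t$ is a nonempty product of reflections in mutually orthogonal roots. So $t$ fixes a root.

(b) Identify $J$ with its image in $S=\Omega_8^+(2)$. Let $g\in J$ have order $5$, so that $|\mathbf{C}_S(g)|=300$. We claim that $g$ does not centralize $\mathbf{O}_2(J)$. If $J$ is nonsolvable, this holds because $|\mathbf{O}_2(J)|\geqslant8$. If $J$ is solvable, then otherwise $g$ would centralize the Fitting subgroup, so $\langle g\rangle$ would be normal in $J$ and $|J|$ would divide $1200$.

By the Borel--Tits theorem $J\leqslant2^6{:}\A_8$. An element of order $5$ in $\A_8$ normalizes no nontrivial $2$-subgroup, so $\mathbf{O}_2(J)\leqslant2^6$. Thus $[\mathbf{O}_2(J),g]\langle g\rangle$ is a Frobenius group, and $g$ fixes a nonzero vector of $\mathbb{R}^8$. Hence $g$ has type $A_4$.
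\end{proof}

\begin{proposition}\label{PropO82}
$S\neq\Omega_8^+(2)$.
\end{proposition}

\begin{proof}
Suppose that $S=\Omega_8^+(2)$. By~\cite[Theorem~A]{LPS90}, $\ov G$ contains no triality automorphism. So $|X|_{2'}|Y|_{2'}=3^5\cdot5^2\cdot7$. We may assume that $7\mid|Y|$, so that $Y$ lies in $\Sp_6(2)$, $2^6{:}\A_8$ or $\A_9$.

Suppose that $Y$ is neither $\Sp_6(2)$ nor $\A_9$. If $5\nmid|Y|$, then $X\leqslant(\A_5\times\A_5){:}2^2$ and $27\mid|Y|$. So $Y$ contains $\SU_3(3)$ or $\PGaL_2(8)$, $|Y|_3=27$, and $X\geqslant\A_5\times\A_5$. If $5\mid|Y|$, then $Y$ has a composition factor $\A_7$ or $\A_8$, and $|Y|_3=9$. So $|X|_{2'}=135$, which forces $X\geqslant3\times\A_6$. In either case both $X$ and $Y$ meet the class $3E$, contrary to Lemma~\ref{LemBasic}(b).

Since $Y$ splits, we may now assume that $L=W(E_8)'$ and that $K\cap L=W(E_7)'$ or $W(A_8)'$. Then $|H|=240$ or $1920$, respectively, and $|G/L|\leqslant2$. Lemma~\ref{LemE8}, applied to $H\cap L$, contradicts Lemma~\ref{LemBasic}(b).
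\end{proof}

\subsection{Exceptional and sporadic groups}

\begin{proposition}\label{PropSpor}
If $S$ is an exceptional group of Lie type or a sporadic group, then $(G,H,K)$ is as in Theorem~$\ref{ThmMain}${\rm(c)}.
\end{proposition}

\begin{proof}
By~\cite{HLS}, the exceptional groups to consider are $\G_2(3)$, $\G_2(4)$ and $\mathrm{F}_4(2)$, with $|Z|=3$, $2$ and $2$. The factorizations listed there (see also the correction in~\cite[\S2.2]{GLWX}) have $|X|_3|Y|_3\leqslant|S|_3$ for the first group and $|X|_3|Y|_3>|S|_3$ for the other two. Each contradicts~\eqref{EqOrd}.

Let $S=\M_{12}$, so that $|Z|=2$, and assume that $11\mid|Y|$. If $|Y|$ is odd, then $X$ contains a Sylow $2$-subgroup of $S$, which is impossible. Suppose that $Y\cong\PSL_2(11)$. The maximal subgroups of this type do not split, so $Y<\M_{11}$ and $Y$ meets the class $3A$. So does $X$, because $9\mid|X|$ and $3A$ contains the nonidentity central elements of a Sylow subgroup $3^{1+2}$. This contradicts Lemma~\ref{LemBasic}(b).

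Hence $Y=\M_{11}$, $G=L$ and $|H|=24$. The nontrivial linear character of $K\times Z$ induces the faithful irreducible character of degree $12$ of $L$, which takes the values $\pm4$ on noncentral involutions. Its restriction to $H$ is induced from the nontrivial character of a subgroup $\langle h\rangle$ of order $2$. So all involutions of $H$ are conjugate to $h$ in $H$, and $|\mathbf{C}_H(h)|=8$. This is impossible: $\Sy_4$ has two classes of involutions, and every other group of order $24$ has a central involution.

By~\cite[Theorem~C]{LPS90}, the remaining cases with $\sfM(S)\neq1$ are as follows.
\[
\begin{array}{|llll|}\hline
S&|\sfM(S)|&A\cap S&B\cap S\\ \hline
\mathrm{Ru}&2&\PSL_2(29)&{}^2\mathrm{F}_4(2)\\
\M_{22}&12&\PSL_2(11)&\PSL_3(4)\\
\mathrm{Fi}_{22}&6&{}^2\mathrm{F}_4(2)'&2.\PSU_6(2)\\
\mathrm{Co}_1&2&3.\Suz.2,\ (\A_4\times\G_2(4)){:}2&\mathrm{Co}_2,\ \mathrm{Co}_3\\
\mathrm{HS}&2&\PSU_3(5){:}2,\ 5{:}4\times\A_5,\ 5^{1+2}{:}8{:}2&\M_{22}\\
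\mathrm{J}_2&2&\A_5\times\D_{10},\ 5^2{:}\D_{12}&\SU_3(3)\\
\Suz&6&\SU_5(2),\ 3^5{:}\M_{11}&\G_2(4)\\ \hline
\end{array}
\]
For $\mathrm{Ru}$ we have $|A\cap B|=3$, whereas $|D|=2$. In the other rows $|S:A\cap S|$ divides $2|Y|$, and the maximal subgroups of $B\cap S$ show that $Y=B\cap S$. We now apply~\eqref{EqOrd}.

For $\M_{22}$, it gives $|X|=11|Z|$ or $22|Z|$. For $\mathrm{Fi}_{22}$, it gives $|X|_5=5$ and $27\cdot13\mid|X|$. For $\mathrm{Co}_1$, it gives $|X|_5=5$ and $7\cdot13\mid|X|$. In each case $A\cap S$ has no such subgroup.

For $\mathrm{HS}$, the splitting of $Y$ gives a character of degree $100$ of $L$ whose constituents are all faithful. But the faithful irreducible characters have degree $56$ or at least $176$.

For $\mathrm{J}_2$, we have $4\mid|X|$, and $A\cap S$ has elementary abelian Sylow $2$-subgroups. So $H\cap L$ and $K\cap L$ both contain four-groups. In a $6$-dimensional complex symplectic representation of $L$, a four-group avoiding $Z$ has three common eigenspaces of dimension $2$. It therefore contains an involution of trace $-2$. These involutions form a single class of $L$, contrary to Lemma~\ref{LemBasic}(b).

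For $\Suz$, the group $6.\Suz$ has a faithful character of degree $12$, and $\G_2(4)$ does not. Hence $|Z|=3$ and $|H|=2\cdot3^5\cdot11$. It follows that $A\cap S=3^5{:}\M_{11}$ and $X=3^5{:}11$. So $G=3.\Suz.2$, $A=3^5{:}(\M_{11}\times2)$ and $H\cong3^5{:}22$.
\end{proof}

\section{Exact factorizations of almost quasisimple groups}\label{SecEx}

\subsection{Examples}

The first construction is a variant of Dickson's construction of near-fields; compare the description of the regular subgroups of $\GaL_1(p^f)$ in~\cite[\S2.1]{F}.

\begin{example}\label{ExA}
Let $m>1$ and let $(n,q,m)$ satisfy~\eqref{EqCond}. Let $\rho$ be the set of prime divisors of $m$, and let $C$ be the subgroup of index $m$ in $\bbF_q^*$. Then $L=\SL_n(q)C/C$ has centre $Z=\bbF_q^*/C$. Put
\[
T=\bbF_{q^n}^*/C,\qquad N=|T|_\rho=mn_\rho,\qquad q_0=q_1^{n_{\rho'}}.
\]
Then $q_0^N=q^n$ and $(q_0-1)_\rho=(q_1-1)_\rho=|C|_\rho$.

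Let $a\in\bbF_{q^n}^*$ have order $(q^n-1)_\rho$, and let $g$ be the map $x\mapsto ax^{q_0}$. Then $g^N$ is multiplication by a $\rho$-element of $\bbF_{q_0}^*$, and so lies in $C$. Hence $H=T_{\rho'}\langle g\rangle$ is a subgroup of order $|T|$ of $\GaL_1(q^n)/C$, with $H\cap T=T_{\rho'}$. In particular $H\cap Z=1$. By the Hull--Dobell criterion $g$ is transitive on $T/T_{\rho'}$, so $H$ is regular on $T$.

Let $G=HL$, and let $K$ be a point stabilizer in $G$. The centralizer of $L$ in $G$ is $Z$, so $G$ is almost quasisimple. The factorization $G=HK$ is reduced, and $|Z|=m$.
\end{example}

\begin{example}\label{ExB}
Let $V=\bbF_{64}^2$, and let $\Tr$ be the trace from $\bbF_{64}$ to $\bbF_2$. The map $(u,v)\mapsto\Tr(uv^2)$ is the norm of a nondegenerate Hermitian form on the $\bbF_4$-space $V$. It is preserved by the maps
\begin{gather*}
w_a\colon(u,v)\mapsto(u+av+a^2v^4,v),\qquad c_\lambda\colon(u,v)\mapsto(\lambda^{-2}u,\lambda v),\\
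\tau\colon(u,v)\mapsto(u^8,v^8),
\end{gather*}
where $a\in\bbF_{64}$ and $\lambda\in\bbF_{64}^*$. Modulo scalars, these generate a subgroup $\ov H=E{:}(7\times\Sy_3)$ of $\ov G=\PSU_6(2).\Sy_3$, where $E=\{w_a\}\cong2^6$. If $a$ is one of the $21$ nonzero cubes, then $w_a-1$ has rank $2$, and $w_a$ lies in the class $2B$. These $21$ elements are conjugate under the $c_\lambda$. For the other $42$ nonzero values of $a$ the rank is $3$, and $w_a$ lies in $2C$.

Fix $u$ with $\Tr(u)=1$, and let $\ov K=(\SU_5(2)\times3){:}2$ be the stabilizer of $\langle(u,1)\rangle$. Since $a+a^2$ runs over the elements of trace $0$, the group $\ov H$ is transitive on the $672$ nonsingular $1$-spaces. So $|D|=4$. Choose $a$ with $a+a^2=u+u^8$. Then $w_a\tau\in D$ and
\[
(w_a\tau)^2=w_{a+a^8}=w_{\Tr(u)}=w_1.
\]
Thus $D$ is cyclic, and its involution is $w_1$.

Let $G=2^2.\PSU_6(2).\Sy_3$. Each of $\ov K$ and $7\times\Sy_3$ has a normal subgroup of order $3$ acting without fixed points on $Z=2^2$, so both split. Let $K$ be a complement to $Z$ lying over $\ov K$. An element of order $7$ has eigenvalues $\zeta,\zeta^2,\zeta^4$ on $E$, where $\zeta$ has order $7$. Hence it preserves no nonzero bilinear form on $E$, and the preimage of $E$ is abelian. This preimage is therefore $Z\times W$, where $W$ is its commutator with the element of order $7$. We obtain a complement $H=W{:}(7\times\Sy_3)$ lying over $\ov H$, and $|H||K|=|G|$.

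Suppose that $H\cap K\neq1$. Then the element $k\in W$ lying over $w_1$ belongs to $K\cap L=\SU_5(2)$. Its class in $\SU_5(2)$ is invariant under $K$, and $G=KL$, so its $G$-class is a single $L$-class. This class contains the $21$ elements of $W$ lying over $2B$. Let $\chi$ be the faithful irreducible character of degree $56$ of a quotient $2.\PSU_6(2)$ of $L$. It takes the values $\pm8$ over $2B$ and vanishes over $2C$. So
\[
\langle\chi|_W,1_W\rangle=\frac{56\pm21\cdot8}{64}\in\Big\{\frac72,-\frac74\Big\},
\]
which is absurd. Hence $G=HK$ is a reduced factorization.
\end{example}

\begin{example}\label{ExC}
Let $G=3.\Suz.2$, and let $K=\G_2(4){:}2$ be a subgroup of index $5346$. Take $\ov H=3^5{:}22$ in the maximal subgroup $3^5{:}(\M_{11}\times2)$ of $\ov G$. An element of order $11$ is irreducible on $3^5$, and so preserves no nonzero alternating form on it. As in Example~\ref{ExB}, the preimage of $3^5$ is $Z\times W$, and we obtain a complement $H=W{:}22$ lying over $\ov H$. Since $|H||K|=|G|$ and $11\nmid|K|$, it suffices to show that $H\cap K$ has no element of order $2$ or $3$.

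An involution of $H$ lies outside $L$ and centralizes an element of order $11$. An involution of $K$ outside $L$ is a field automorphism of $\G_2(4)$, and so centralizes an element of order $7$. No proper subgroup of $\Suz$ has order divisible by $77$. Hence $|H\cap K|$ is odd.

Let $\chi$ be a faithful character of degree $12$ of $6.\Suz$, and lift subgroups of odd order of $L$ to this group. The restriction of $\chi$ to the Frobenius group $W{:}11$ has constituents of degrees $1$ and $11$. So $W$ acts diagonally through a cyclic ternary code of length $11$ and dimension $5$. This is the dual of the ternary Golay code, and its nonzero weights are $6$ and $9$. For $1\neq w\in W$, the real part of $\chi(w)$ is therefore $12-\frac32\cdot6=3$ or $12-\frac32\cdot9=-\frac32$.

On the other hand, $\chi$ restricts to the irreducible character of degree $12$ of $2.\G_2(4)$, whose values on elements of order $3$ are $-6$ and $0$. Thus $H\cap K=1$, and $G=HK$ is a reduced factorization.
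\end{example}

\subsection{Proof of Theorem~\ref{ThmMain} and Corollary~\ref{Cor}}

\begin{proof}[Proof of Theorem~$\ref{ThmMain}$]
If $m=1$, then $Z=Z_0$ by~\eqref{EqD}, and the first alternative holds. Let $m>1$. By Lemma~\ref{LemRed}, we may assume that the factorization is reduced, with $|Z|=m$.

Propositions~\ref{PropSpin} and~\ref{PropSpor} deal with the nonclassical groups. The classical groups whose characteristic divides $|\sfM(S)|$ are
\begin{gather*}
\PSL_2(4),\ \PSL_3(2),\ \PSL_2(9),\ \PSL_4(2),\ \PSU_4(2),\ \Sp_6(2),\\
\PSL_3(4),\ \PSU_4(3),\ \PSU_6(2),\ \Omega_7(3),\ \Omega_8^+(2).
\end{gather*}
Through the usual isomorphisms, those in the first line are covered by Proposition~\ref{PropSpin}. Those in the second are covered by Propositions~\ref{PropL34}, \ref{PropU43}, \ref{PropU62}, \ref{PropO73} and~\ref{PropO82}. Any other classical group is covered either by Proposition~\ref{PropSpin}, or by Theorem~\ref{ThmKnown} together with Propositions~\ref{PropSinger} and~\ref{PropGen}. So one of~(a)--(c) holds. Examples~\ref{ExA}--\ref{ExC} prove the converse.
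\end{proof}

\begin{proof}[Proof of Corollary~$\ref{Cor}$]
Both hypotheses pass to the reduction, since $G/L$ is solvable. Neither holds in~(a)--(c); note that in~(a) the group $G_1$ induces a field automorphism of order $m$, by the proof of Proposition~\ref{PropSinger}. So the stated conditions are necessary. Conversely, they imply that $H\cap K=1$ and $|H||K|=|G|$.
\end{proof}

\section{Quasisimple groups with nonsolvable factors}\label{SecQS}

\begin{proof}[Proof of Theorem~$\ref{ThmQS}$]
By Corollary~\ref{Cor}, $S=XY$ is an exact factorization listed in~\cite[Theorem~1.2]{LWX}. Those with $\sfM(S)\neq1$ are $\A_{12}=\M_{12}\A_7$ and the images of the rows of Table~\ref{Tab}, with the condition $8\mid n$ dropped in row~1 and the condition in row~3 weakened to $q\equiv3\pmod4$.

\textsc{Case 1.} Let $S=\A_n$. Then $Y$ contains a natural $\A_5$ and does not split. So $Z\leqslant K$, and the factorization lifts if and only if $X$ splits. The obstruction is the second Stiefel--Whitney class $w\in\mathrm{H}^2(X,\bbF_2)$ of the permutation representation. An even involution lifts to an involution if and only if its number of transpositions is divisible by $4$. This excludes $\M_{12}$, and excludes $n\equiv4\pmod8$ in row~1. It also shows that $\PSL_2(q)$ with $q$ odd splits precisely when $q\equiv\pm1\pmod8$, which settles row~3. In rows~4--8, and in row~2 with $q$ even, $\mathrm{H}^2(X,\bbF_2)=0$.

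In row~2 with $q$ odd, $X\neq\mathrm{PGL}_2(q)$ because $X\leqslant\A_{q+1}$. So $q$ is a square, and $\PSL_2(q)$ splits. Hence $w=0$ or $w=x^2$, where $x$ is the nonzero element of $\mathrm{H}^1(X,\bbF_2)$. A two-point stabilizer in $X$ is a Frobenius complement, and it acts regularly by even permutations on the other $q-1$ points. So it contains a quaternion group $\mathrm{Q}_8$, which does not lie in $\PSL_2(q)$. On this subgroup $x^2\neq0$, while $w=0$ by the calculation below. Thus $w=0$.

In row~1 with $8\mid n$, the restriction of $w$ to a Sylow $2$-subgroup $P$ is the second Stiefel--Whitney class of the regular representation of $P$. By Kahn~\cite{Kahn}, this vanishes if $P$ is not metacyclic. If $P$ is metacyclic, then it is dihedral, semidihedral or generalized quaternion, since $X$ is nonsolvable~\cite{CG}. Let $a,b$ be a basis of $\mathrm{H}^1(P,\bbF_2)$ such that $a+b$ has cyclic kernel. The linear characters contribute $a^2+ab+b^2$ to $w$, and this is zero if $P=\mathrm{Q}_8$. Otherwise $ab=0$, and $P$ has an odd number of irreducible real representations of degree $2$. Each has determinant $a+b$ and multiplicity $2$, so together they contribute $(a+b)^2$. The other constituents contribute nothing. Thus $w=0$.

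\textsc{Case 2.} Let $S=\Sp_6(2)=W(E_7)'$. Then $Y$ splits: either $\mathrm{H}^2(Y,\bbF_2)=0$, or $Y=\G_2(2)$ lies in the compact group $\G_2<\mathrm{Spin}_7(\mathbb{R})$. Suppose that a subgroup $\A_5$ of $X$ splits. Then its involutions have trace $-1$ on $\mathbb{R}^7$. Its rational character of degree $7$ must have constituents of degrees $1,3,3$, so its elements of order $3$ have trace $1$. The class of these elements meets $Y$, contrary to exactness. Hence $X$ does not split, and we obtain precisely rows~9--11.

\textsc{Case 3.} Let $S=\Omega_8^+(2)$. The group $Y$ splits in exactly one double cover, and by Lemma~\ref{LemE8} the group $X$ does not split in that one. This leaves only rows~12--14.

To construct them, let $Y$ be the image of $W(E_7)'$ or $W(A_8)'$. Let $X$ be a triality conjugate of the image of
\[
W(A_4+A_1)\cap W(E_8)'\cong\Sy_5\quad\text{or}\quad W(D_5)'\cong2^4{:}\A_5,
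\]
respectively. The elements of prime order in these two groups have types $A_2$, $A_4$ and $2A_1$, together with involutions of class $2A$ in the second group. By the action of triality described before Lemma~\ref{LemE8}, and since $W(A_8)'$ misses $2A$, we have $X\cap Y=1$. So $S=XY$. Moreover, $X$ and $Y$ split in two different double covers. These two covers give rows~12 and~13, and the full cover gives row~14.
\end{proof}

\end{document}
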